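\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{CoroIntro}[ThmIntro]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\RSp}{RSp}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Qbar}{\overline{\mathbb Q}^r}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\uab}{\mathfrak u^{\mathrm{ab}}}
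\newcommand{\Gh}{\widehat G}

\begin{document}

\title[A short route to positive representations]{A short route to positive representations over real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Flamm, Tholozan, Wang and Zhang on $\Theta$-positive representations over real closed fields: weak proximality, extension of boundary maps, openness and closedness, and semi-algebraicity. About positivity, we assume only the foundations laid by Guichard and Wienhard. In particular, the collar lemma that we need is proved here, in about a page.
\end{abstract}

\maketitle

\section{Introduction}

Hitchin representations and maximal representations of surface groups are two instances of one phenomenon, the $\Theta$-positivity discovered by Guichard--Wienhard \cite{GW}. For certain semisimple groups $G$ and certain sets $\Theta$ of simple roots, the flag variety $\Fc=G/P_\Theta$ carries a class of \emph{positive tuples}, which behave like cyclically ordered tuples on a circle. Guichard--Labourie--Wienhard \cite{GLW} and Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW} showed that the real representations of a closed surface group that have a positive boundary map fill entire connected components of the representation variety.

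Flamm--Tholozan--Wang--Zhang \cite{FTWZ} carried this theory over to Fuchsian groups and real closed fields. Their central result is a description of $\Theta$-positive representations over an arbitrary real closed field, stated in four parts as Theorems 1, 2, 7 and 9 of \cite{FTWZ}. We give a simpler proof of all four, which appear below as Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D}. We do not revisit the results of \cite{FTWZ} on real dynamics, on boundary extensions or on the PG-condition.

\subsection{\texorpdfstring{$\Theta$}{Theta}-positive representations and their boundary maps}

Let $\mathbf G$ be a connected semisimple linear algebraic group over the field $\Qbar$ of real algebraic numbers, and let $G$ be a subgroup of $\mathbf G(\Qbar)$ containing its semi-algebraic identity component. We assume that $G$ has a $\Theta$-positive structure. The letter $\Fb$ stands for any real closed field, and a subscript $\Fb$ denotes extension to $\Fb$.

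Let $\Gamma$ be a Fuchsian group of the first kind, acting on the Poincar\'e disc $\Hb$ and on its boundary $\Sb^1$. It may have torsion and need not be finitely generated. Let $\Lambda_h$ and $\Lambda_p$ be the sets of fixed points of its hyperbolic and parabolic elements. A map from a subset of $\Sb^1$ to $\Fc_\Fb$ is \emph{positive} if it takes cyclically ordered tuples to positive tuples.

\begin{definition}[\cite{GLW,FTWZ}]
A representation $\rho\colon\Gamma\to G_\Fb$ is \emph{$\Theta$-positive} if some non-empty $\Gamma$-invariant set $D\subset\Sb^1$ carries a $\rho$-equivariant positive map $\xi\colon D\to\Fc_\Fb$. When $\Lambda_p\neq\emptyset$, it is \emph{$\Theta$-positively frameable} if one can take $D=\Lambda_p$.
\end{definition}

We write $\Pos_\Theta(\Gamma,G_\Fb)$ and $\Pos^\fr_\Theta(\Gamma,G_\Fb)$ for these two sets of representations. To unify the statements, we put $\Pos^\fr_\Theta=\Pos_\Theta$ when $\Lambda_p=\emptyset$. Weakly $\Theta$-proximal elements $g$ and their attracting flags $g^+$ are recalled in Section \ref{ss:prox}.

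\begin{ThmIntro}\label{A}
A representation $\rho\colon\Gamma\to G_\Fb$ is $\Theta$-positive if and only if $\rho(\gamma)$ is weakly $\Theta$-proximal for each hyperbolic $\gamma\in\Gamma$ and the map
\[\xi^h_\rho\colon\Lambda_h\to\Fc_\Fb,\qquad\gamma^+\mapsto\rho(\gamma)^+\]
is positive.
\end{ThmIntro}

The field $\Fb$ is \emph{Cantor complete} if each decreasing sequence of non-empty closed bounded intervals has a common point.

\begin{ThmIntro}\label{B}
If $\Fb$ is Cantor complete, every $\rho\in\Pos^\fr_\Theta(\Gamma,G_\Fb)$ has an equivariant positive map defined on all of $\Sb^1$.
\end{ThmIntro}

\subsection{Openness and closedness}

Given $\rho_0\colon\Gamma\to G_\Fb$, let $\Hom_{\rho_0}(\Gamma,G_\Fb)$ consist of the representations $\rho$ such that $\rho(\gamma)$ is conjugate to $\rho_0(\gamma)$ for each parabolic $\gamma$. For cocompact $\Gamma$ this is all of $\Hom(\Gamma,G_\Fb)$. These spaces have the topology of pointwise convergence.

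\begin{ThmIntro}\label{C}
\leavevmode
\begin{enumerate}
\item The set $\Pos_\Theta(\Gamma,G_\Fb)$ is closed in $\Hom(\Gamma,G_\Fb)$.
\item If $\Gamma$ is a lattice, then $\Pos^\fr_\Theta(\Gamma,G_\Fb)\cap\Hom_{\rho_0}(\Gamma,G_\Fb)$ is open and closed in $\Hom_{\rho_0}(\Gamma,G_\Fb)$, for every $\rho_0$.
\end{enumerate}
\end{ThmIntro}

The cocompact real case is the theorem of \cite{GLW,BGLPW} mentioned above. We reprove it along the way.

\subsection{Semi-algebraicity and the real spectrum}

\begin{ThmIntro}\label{D}
If $\Gamma$ is a lattice, then $\Pos_\Theta(\Gamma,G)$ is semi-algebraic, and
\[\big(\Pos_\Theta(\Gamma,G)\big)_\Rb=\Pos_\Theta(\Gamma,G_\Rb),\qquad
\big(\Pos_\Theta(\Gamma,G)\big)_\Fb=\Pos^\fr_\Theta(\Gamma,G_\Fb)\]
for every real closed field $\Fb$.
\end{ThmIntro}

\begin{CoroIntro}\label{E}
If $\Gamma$ is a lattice, the closure of $\Pos_\Theta(\Gamma,G)$ in the real spectrum compactification $\RSp\Hom(\Gamma,G)$ consists of the classes of the elements of $\Pos^\fr_\Theta(\Gamma,G_\Fb)$, as $\Fb$ varies. For cocompact $\Gamma$ it is a union of connected components.
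\end{CoroIntro}

\subsection{Related works}

The proofs in \cite{FTWZ} go through a theory of positively translating elements and their canonical fixed flags, the construction of a maximal boundary extension, semi-conjugacies between Fuchsian groups, and a gluing theorem along multicurves. They also import two substantial results. One is openness for closed surfaces, which \cite{GLW} derives from the Anosov property. The other is the collar lemma of \cite{BGLPW}, whose proof uses the symplectic geometry of products of flag varieties and projections onto photons.

We use none of these. We regard positivity as a partial order on a unipotent group, measure it by linear forms on the abelianization, and make three short arguments.
\begin{itemize}
\item Proximality is the convergence of a geometric series (Proposition \ref{prop:prox}).
\item One inequality between linear forms and cross-ratios gives both the positivity of cross-ratios and a collar lemma (Lemma \ref{lem:key}). It is multiplicative along chains, so it reduces to an $\mathfrak{sl}_2$ computation.
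\item If the points of an orbit in $\Sb^1$ are listed in a suitable order, each is placed among its predecessors by one of finitely many quadruples modulo $\Gamma$ (Lemma \ref{lem:enum}). So a single finite tuple of flags detects positivity, which gives semi-algebraicity and openness together.
\end{itemize}

Several ideas are borrowed. The passage from a collar lemma to closedness follows the plan of \cite{BP,GLW,BGLPW,FTWZ}. Collar lemmas in higher rank began with Lee--Zhang \cite{LZ}. Ours is a weaker form of that of \cite{BGLPW}, from which we take the configuration of six flags and the idea of comparing roots with cross-ratios along photons. Chains of photons are also used by Galiay \cite{Gal}. For lattices with cusps, Lemma \ref{lem:enum} is the triangulation argument of \cite{FG,GRW}. Theorem \ref{D} for Hitchin representations of closed surface groups is due to Flamm \cite{Fla}. A few known elementary lemmas are reproved below and credited where they occur.

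\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{s:prelim} fixes notation.
\item Section \ref{s:order} states what we use from \cite{GW} and sets up the partial order.
\item Section \ref{s:boundary} proves Theorems \ref{A} and \ref{B}.
\item Section \ref{s:closed} proves the collar lemma and Theorem \ref{C}(1).
\item Section \ref{s:finite} proves Theorem \ref{D}, Theorem \ref{C}(2) and Corollary \ref{E}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Fuchsian groups}

We write $(a,b)$ for the open counter-clockwise arc from $a$ to $b$, and $o$ for the center of $\Hb$. The following facts are classical for groups of the first kind. Every orbit in $\Sb^1$ is dense. The pairs $(\gamma^-,\gamma^+)$ of fixed points of hyperbolic elements are dense in $\Sb^1\times\Sb^1$. The stabilizer of a point of $\Lambda_h\sqcup\Lambda_p$ is infinite cyclic, and other points of $\Sb^1$ have trivial stabilizer. If $\Gamma$ is a lattice, it has finitely many orbits in $\Lambda_p$, and $\Lambda_p=\emptyset$ exactly when $\Gamma$ is cocompact.

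\subsection{Semi-algebraic sets}

By the Tarski--Seidenberg principle \cite[Proposition 5.2.3]{BCR}, a first-order sentence with coefficients in $\Qbar$ holds in one real closed field if and only if it holds in all of them. We refer to this as \emph{transfer}. It applies for instance to the openness, closedness or boundedness of a semi-algebraic set, and to the continuity of a semi-algebraic map.

The next fact serves only for Theorem \ref{B}. The argument is that of \cite{FTWZ}.

\begin{fact}\label{fact:cantor}
If $\Fb$ is Cantor complete, a decreasing sequence of non-empty closed bounded semi-algebraic subsets of $\Fb^m$ has a common point.
\end{fact}

\begin{proof}
For $m=1$, each set is a finite disjoint union of closed bounded intervals, and K\"onig's lemma selects a decreasing sequence of these intervals. For $m>1$, the projections to $\Fb^{m-1}$ are closed, bounded and semi-algebraic \cite[Proposition 2.5.7]{BCR}. By induction they have a common point. Apply the case $m=1$ to the fibers over that point.
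\end{proof}

\subsection{Flag varieties and proximality}\label{ss:prox}

Let $\mathfrak g$ be the Lie algebra of $G$, let $A$ be the identity component of a maximal split torus, and let $\Delta$ be the set of simple roots. Roots are characters of $A$, and we write their group law additively. The set $\Theta\subset\Delta$ is non-empty and invariant under the opposition involution. Let $P=LU$ and $P^\opp=LU^\opp$ be the associated opposite parabolic subgroups, and let $\infty$ and $0$ be the flags in $\Fc$ that they respectively fix.

The group $U$ acts simply transitively on the flags transverse to $\infty$, and \emph{we identify $u\in U$ with the flag $u\cdot0$}. Likewise $U^\opp$ acts simply transitively on the flags transverse to $0$. The Lie algebra $\mathfrak u$ of $U$ has abelianization
\[\uab=\mathfrak u/[\mathfrak u,\mathfrak u]\simeq\bigoplus_{\theta\in\Theta}\mathfrak u_\theta,\]
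where $\mathfrak u_\theta$ is the sum of the root spaces $\mathfrak g_\alpha$ such that $\alpha-\theta$ is a sum, possibly empty, of roots in $\Delta\setminus\Theta$.

Let $\Gh$ be the group of automorphisms of $\mathfrak g$ that act trivially on $\Delta$. It acts on $\Fc$ preserving transversality, and $G$ acts through $\Ad\colon G\to\Gh$.

For $g$ in $G_\Fb$ or $\Gh_\Fb$, write the hyperbolic part of its Jordan decomposition as $kJ(g)k^{-1}$, with $J(g)$ in the closed positive chamber of $A_\Fb$. Put
\[\lambda(g)=\max_{\theta\in\Theta}\theta(J(g))^{-1}.\]
This is a conjugacy invariant, and $\lambda(g^{-1})=\lambda(g)$. The element $g$ is \emph{weakly $\Theta$-proximal} if $\lambda(g)<1$. In that case $g^+=k\cdot\infty$ and $g^-=k\cdot0$ are well-defined transverse flags fixed by $g$. They are equivariant under conjugation, and $(g^{\pm n})^+=g^\pm$ for $n\geq1$. In particular, the map $\xi^h_\rho$ of Theorem \ref{A} is well defined and equivariant.

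The maps $\lambda$ and $g\mapsto g^+$ are semi-algebraic over $\Qbar$ (see \cite[Section 4]{BIPP} for $J$). Their continuity is classical over $\Rb$ and holds over $\Fb$ by transfer.

Over $\Rb$, if $q$ fixes $\infty$, let $r(q)$ be the spectral radius of its action on $\uab$.

\begin{fact}\label{fact:radius}
Over $\Rb$, let $g$ fix $\infty$. Then $r(g^{-1})<1$ if and only if $g$ is weakly $\Theta$-proximal with $g^+=\infty$. In this case $r(g^{-1})=\lambda(g)$.
\end{fact}

\begin{proof}
The hyperbolic part of $g$ is conjugate under $P$ to some $a\in A$ with $\beta(a)\geq1$ for $\beta\in\Delta\setminus\Theta$. The description of $\uab$ gives $r(g^{-1})=\max_{\theta\in\Theta}\theta(a)^{-1}$. If this is less than $1$, then $a=J(g)$ and $g^+=\infty$. Conversely, if $g^+=\infty$, we can take $a=J(g)$.
\end{proof}

\section{\texorpdfstring{$\Theta$}{Theta}-positive structures as partial orders}\label{s:order}

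\subsection{The positive semigroup}

Let $U^\pitchfork\subset U$ be the set of flags transverse to both $\infty$ and $0$. A \emph{$\Theta$-positive structure} is a semi-algebraically connected component $N$ of $U^\pitchfork$ that is a semigroup. Let $\overline N$ be its closure in $U$. For $x,y\in U_\Fb$, define
\[x<y\iff x^{-1}y\in N_\Fb,\qquad x\leq y\iff x^{-1}y\in\overline N_\Fb.\]
These relations are transitive and invariant under left translation. A \emph{chain} is a sequence $x_1<x_2<\cdots$.

\begin{definition}
For $k\geq2$, a tuple $(x_1,\dots,x_k,z)$ in $\Fc_\Fb$ is \emph{positive} if some element of $\Gh_\Fb$ sends $z$ to $\infty$ and $x_1,\dots,x_k$ to a chain.
\end{definition}

This is the usual definition, and for each $k$ it is a semi-algebraic condition over $\Qbar$. Here is everything we assume about positivity.

\begin{theorem}[Guichard--Wienhard]\label{thm:GW}
Over $\Rb$, the following hold.
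\begin{enumerate}
\item For $\theta\in\Theta$, the space $\mathfrak g_\theta$ is a line and $2\theta$ is not a root.
\item Up to sign, $\mathfrak u_\theta$ contains exactly one non-zero closed convex cone that contains no line and is invariant under the identity component $L^\circ$. For a suitable choice $\Cc_\theta$ of these cones, $\overline N$ is the semigroup generated by the sets $\exp(\Cc_\theta)$.
\item The group $L^\circ$ normalizes $N$, and $N\overline N\cup\overline NN\subset N$.
\item A cyclic permutation of a positive tuple is positive.
\end{enumerate}
\end{theorem}

Item (1) is read off from the classification \cite[Theorem 1.1]{GW}. For (2) and (3), see \cite[Proposition 3.6, Theorems 1.4 and 12.2]{GW}, and for (4), see \cite[Lemma 13.24]{GW}.

Items (3) and (4) hold over $\Fb$ by transfer. Thus $x\leq y<z\leq w$ implies $x<w$. Also, if $x\leq y$ and these flags are transverse, then $x<y$, since $N$ is closed in $U^\pitchfork$.

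\subsection{Positive tuples of flags}

Subtuples of length at least three of a positive tuple are positive: to delete an entry, first rotate the tuple so that this entry is not the last. Positivity is also an open condition. Indeed $N$ is open, and a flag close to $\infty$ is sent to $\infty$ by an element close to the identity.

\begin{lemma}\label{lem:chart}
If $q\in\Gh_\Fb$ fixes $\infty$ and $qx<qy$ for one pair $x<y$, then $q$ preserves the order. Consequently, if $(x_1,\dots,x_k,\infty)$ is positive and $x_i<x_j$ for one pair of indices $i<j$, then $x_1<\dots<x_k$.
\end{lemma}

\begin{proof}
Write $q=u\ell$, where $u\in U_\Fb$ and $\ell$ fixes $0$ and $\infty$. Then $\ell$ acts on $U_\Fb$ by an automorphism that permutes the components of $U_\Fb^\pitchfork$. The hypothesis says that $\ell(N_\Fb)$ meets $N_\Fb$, so the two are equal. For the second claim, $(x_1,\dots,x_k)$ is the image of a chain under some $q$ fixing $\infty$.
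\end{proof}

Given a positive triple $(x,y,z)$, we can arrange that $z=\infty$ and $x<y$, by moving all flags and conjugating all group elements by one element of $\Gh_\Fb$. We call this choosing a \emph{chart}. By Lemma \ref{lem:chart}, every positive tuple $(\dots,x,\dots,y,\dots,z)$ then becomes a chain followed by $\infty$.

\begin{lemma}[Insertion, cf.\ {\cite[Proposition 3.1]{GLW}}]\label{lem:insert}
Let $x,y$ be cyclically consecutive entries of a positive tuple, and let $z$ be another entry. If $(x,f,y,z)$ is positive, the tuple stays positive when $f$ is inserted between $x$ and $y$.
\end{lemma}

\begin{proof}
In a chart with $y=\infty$ and $z<x$, the remaining entries form a chain ending at $x$, and $x<f$.
\end{proof}

\subsection{Increasing linear forms}

In this subsection we work over $\Rb$. Let $\pi\colon U\to\uab$ be the abelianization homomorphism and let $\Cc=\bigoplus_\theta\Cc_\theta=\pi(\overline N)$. Since $\pi$ is open, $\pi(N)$ lies in the interior of $\Cc$.

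An \emph{increasing form} is a non-zero linear form $\phi$ on $\uab$ that is non-negative on $\Cc$. We write $\phi(x)$ for $\phi(\pi(x))$. Then $x<y$ implies $\phi(x)<\phi(y)$.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item Each interval $I(x,y)=\{f\mid x\leq f\leq y\}$ is compact, and each infinite chain in it converges.
\item If $q$ fixes $\infty$ and preserves the order, there is an increasing form $\phi$ such that, for all $x,y\in U$,
\[\phi(qy)-\phi(qx)=r(q)\,\big(\phi(y)-\phi(x)\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $U$ a left-invariant Riemannian metric. Its closed balls are compact. As $\Cc$ contains no line, some linear form $\psi$ satisfies $\psi(X)\geq\|X\|\geq d(1,\exp X)$ on all the cones $\Cc_\theta$. Theorem \ref{thm:GW}(2) and the triangle inequality give
\[d(x,y)\leq\psi(y)-\psi(x)\qquad\text{whenever }x\leq y.\]
So the closed set $I(x,y)$ is bounded, and chains in it are Cauchy.

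(2) The map $q$ induces an affine map of $\uab$. Its linear part preserves $\Cc$ and has spectral radius $r(q)$. The Perron--Frobenius theorem \cite{Bir} says that a linear map preserving a closed convex cone with non-empty interior and no line has an eigenvector in that cone for its spectral radius. Apply it to the transpose and the dual cone of $\Cc$.
\end{proof}

The convergence statement in (1) is also in \cite[Proposition 3.14]{GLW}.

\subsection{Limits of positive tuples}

The next lemma adapts an argument of \cite{FTWZ} on semi-positive sextuples.

\begin{lemma}\label{lem:limit}
Let $(x_1,\dots,x_m)\in\Fc_\Fb^m$ lie in the closure of the set of positive tuples, with $x_1$ transverse to $x_m$. After applying an element of $\Gh_\Fb$, all the $x_i$ lie in $U_\Fb$ and $x_1\leq\dots\leq x_m$.
\end{lemma}

\begin{proof}
By transfer we work over $\Rb$. Take positive tuples $(x_1^n,\dots,x_m^n)$ converging to the given one. Transverse pairs form one open orbit, so we may assume $x_1^n=x_1=0$ and $x_m^n=x_m=\infty$. The set $U^\pitchfork$ has finitely many components. Hence, after passing to a subsequence and applying one element fixing $0$ and $\infty$, we have $0<x_2^n<\dots<x_{m-1}^n$ for all $n$.

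Choose $w<0$. Then all the tuples $(x_1^n,\dots,x_m^n,w)$ are positive. In a new chart with $w=\infty$ and $x_1<x_m$, they give chains in the compact set $I(x_1,x_m)$. Now let $n\to\infty$.
\end{proof}

\section{Boundary maps over real closed fields}\label{s:boundary}

\subsection{A criterion for weak proximality}

The following is a variant of a criterion in \cite[Section 4.2]{FTWZ}. See also \cite[Theorem 1.3]{GW2}.

\begin{proposition}\label{prop:prox}
Let $g\in G_\Fb$, and suppose that $(x,gx,g^2x,g^2y,gy,y)$ is positive. Then $g$ is weakly $\Theta$-proximal and $(x,gx,g^+,gy)$ is positive.
\end{proposition}

\begin{proof}
By transfer we work over $\Rb$. Put $x_n=g^nx$ and $y_n=g^ny$. All the tuples $(x_{n-1},x_n,x_{n+1},y_{n+1},y_n,y_{n-1})$ are positive. Inserting $x_{n+1}$ and then $y_{n+1}$, we see by induction that $(x_0,\dots,x_n,y_n,\dots,y_0)$ is positive for all $n\geq2$. So in a chart with $x_0=\infty$,
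\[x_1<x_2<\cdots<y_2<y_1.\]
By Lemma \ref{lem:forms}(1), $x_n$ converges to a flag $p$. It is fixed by $g$, and $x_n<p<y_n$ for all $n\geq1$. Thus $(x_0,\dots,x_n,p,y_n)$ is positive. It remains to show that $g$ is weakly $\Theta$-proximal with $g^+=p$.

Applying $g^{-n}$ and rotating, we find that $(y_0,x_{-n},\dots,x_0,p)$ is positive. So in a chart with $p=\infty$,
\[y_0<\cdots<x_{-2}<x_{-1}<x_0.\]
By Lemma \ref{lem:chart}, $g^{-1}$ preserves the order. Let $\phi$ be given by Lemma \ref{lem:forms}(2) for $q=g^{-1}$. Then
\[\big(\phi(x_0)-\phi(x_{-1})\big)\sum_{j=0}^{n-1}r(g^{-1})^j=\phi(x_0)-\phi(x_{-n})\leq\phi(x_0)-\phi(y_0)\]
for all $n$. Hence $r(g^{-1})<1$, and Fact \ref{fact:radius} concludes.
\end{proof}

\subsection{Flags lying over a point}

Let $\xi\colon D\to\Fc_\Fb$ be a $\rho$-equivariant positive map. Recall that $D$ is dense. For distinct $a,b\in D$, let $\lozenge(a,b)$ be the set of flags $f$ such that $(\xi(a),f,\xi(b),\xi(c))$ is positive for some $c\in D\cap(b,a)$. By Lemma \ref{lem:insert}, this then holds for every such $c$.

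\begin{definition}
A flag $f$ \emph{lies over} $t\in\Sb^1$ if $f\in\lozenge(a,b)$ for arbitrarily short arcs $(a,b)$ containing $t$, with $a,b\in D$.
\end{definition}

These flags form the fibers of the maximal boundary extension of \cite{FTWZ}, but we need only the following observations. If $f$ lies over $t$, then $\rho(\gamma)f$ lies over $\gamma t$. If $t\in D$, then $\xi(t)$ lies over $t$.

\begin{lemma}\label{lem:over}
If $(t_1,\dots,t_k)$ is cyclically ordered and $f_i$ lies over $t_i$ for each $i$, then $(f_1,\dots,f_k)$ is positive.
\end{lemma}

\begin{proof}
Choose arcs $(a_i,b_i)\ni t_i$ with disjoint closures and $f_i\in\lozenge(a_i,b_i)$. Insert the $f_i$ one at a time in $(\xi(a_1),\xi(b_1),\dots,\xi(a_k),\xi(b_k))$, and then delete the other entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The condition is sufficient by definition. Conversely, let $\rho$ be $\Theta$-positive, with map $\xi\colon D\to\Fc_\Fb$, and let $\gamma$ be hyperbolic. Pick $a,b\in D$ with $(\gamma^-,a,\gamma^+,b)$ cyclically ordered. Then $(a,\gamma a,\gamma^2a,\gamma^2b,\gamma b,b)$ is cyclically ordered. By Proposition \ref{prop:prox}, $\rho(\gamma)$ is weakly $\Theta$-proximal and $\rho(\gamma)^+\in\lozenge(\gamma a,\gamma b)$.

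Being fixed by $\rho(\gamma)$, this flag belongs to every $\lozenge(\gamma^na,\gamma^nb)$. So it lies over $\gamma^+$, and $\xi_\rho^h$ is positive by Lemma \ref{lem:over}.
\end{proof}

\subsection{Extending boundary maps}\label{ss:extend}

By Lemma \ref{lem:over}, to define an equivariant positive map on an invariant subset of $\Sb^1$, it suffices to find, for one point $t$ in each of its orbits, a flag that lies over $t$ and is fixed by the image of the stabilizer of $t$.

To find flags over $t$, take $c\in D\setminus\{t\}$ and sequences $a_n,b_n\to t$ in $D$ with $(c,a_1,a_2,\dots,t,\dots,b_2,b_1)$ cyclically ordered. In a chart with $\xi(c)=\infty$,
\begin{equation}\label{eq:nested}
\xi(a_1)<\xi(a_2)<\cdots<\xi(b_2)<\xi(b_1).
\end{equation}
A common point $f$ of the intervals $I(\xi(a_n),\xi(b_n))$ satisfies $\xi(a_n)<f<\xi(b_n)$ for all $n$, so it lies over $t$.

\begin{proof}[Proof of Theorem \ref{B}]
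Take $D=\Lambda_p$ if this set is non-empty. For $t\in\Lambda_p$, use the flag $\xi(t)$. For $t=\gamma^+\in\Lambda_h$, with $\gamma$ generating the stabilizer, use $\rho(\gamma)^+$. Any other $t$ has trivial stabilizer. The intervals above are closed and bounded, by Lemma \ref{lem:forms}(1) and transfer, so they have a common point by Fact \ref{fact:cantor}.
\end{proof}

\begin{proposition}\label{prop:real}
We have $\Pos_\Theta(\Gamma,G_\Rb)=\Pos^\fr_\Theta(\Gamma,G_\Rb)$.
\end{proposition}

\begin{proof}
Let $\rho$ be $\Theta$-positive and $t\in\Lambda_p$. Let $\gamma$ be the generator of the stabilizer of $t$ that moves points counter-clockwise. In \eqref{eq:nested}, take $a_n=\gamma^nc$ and $b_n=\gamma^{-n}c$. By Lemma \ref{lem:forms}(1), $\xi(a_n)$ converges. Its limit is fixed by $\rho(\gamma)$ and belongs to all the intervals, so it lies over $t$.
\end{proof}

\section{\texorpdfstring{$\Theta$}{Theta}-positivity passes to the limit}\label{s:closed}

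\subsection{An inequality for cross-ratios}

In this subsection we work over $\Rb$. The Killing form induces a $\Gh$-invariant symmetric bilinear form on $V=\bigwedge^{\dim\mathfrak u}\mathfrak g$. For a flag $x$, let $\hat x\in V$ span the top exterior power of the nilradical of its stabilizer. Then $\langle\hat x,\hat y\rangle\neq0$ exactly when $x$ and $y$ are transverse. The cross-ratio
\[[w,x,y,z]=\frac{\langle\hat w,\hat y\rangle\langle\hat x,\hat z\rangle}{\langle\hat w,\hat z\rangle\langle\hat x,\hat y\rangle}\]
is $\Gh$-invariant and satisfies
\begin{equation}\label{eq:cocycle}
\begin{aligned}
{[w,x,y,z]}\,[x,x',y,z]&=[w,x',y,z],\\
{[w,x,y,z]}\,[w,x,z,z']&=[w,x,y,z'].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:key}
For all $x<y\leq z$ and every increasing form $\phi$,
\[[\infty,x,y,z]\geq\frac{\phi(z)-\phi(x)}{\phi(y)-\phi(x)}.\]
In particular, the cross-ratio of a positive quadruple is at least $1$.
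\end{lemma}

\begin{proof}
\textbf{First step: reduction to a root vector.} Since $\Cc_\theta$ has non-empty interior, it contains a vector whose component $X_\theta$ in $\mathfrak g_\theta$ is non-zero. Choose $a\in A$ with $\theta(a)=1$ and $\beta(a)<1$ for $\beta\in\Delta\setminus\Theta$. The iterates of this vector under $a$ converge to $X_\theta$, so $X_\theta\in\Cc_\theta$.

The orbit $L^\circ\cdot X_\theta$ is stable under positive scalars. By the uniqueness in Theorem \ref{thm:GW}(2), its closed convex hull is $\Cc_\theta$. By the Lie product formula, products of elements $\exp X$, with $X\in\bigcup_\theta L^\circ\cdot X_\theta$, are therefore dense in $\overline N$.

Both sides of the inequality are continuous in $z$ and multiplicative along $y\leq z\leq z'$. So we may assume $z=y\exp X$ for one such $X$. Applying elements of $U$ and $L^\circ$, which replaces $\phi$ by another increasing form, we may assume $y=0$ and $X=X_\theta$. Put $z_t=\exp(tX)\cdot0$, so that $z=z_1$. The curve $t\mapsto z_t$ is a photon in the sense of \cite{BGLPW}.

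\smallskip
\textbf{Second step: the cross-ratio along this curve.} We claim that
\begin{equation}\label{eq:photon}
[\infty,x,0,z_t]=(1+st)^k
\end{equation}
for some $s\in\Rb$ and some integer $k\geq1$. Since $x$ is transverse to $0$, we have $x=\exp(-Z)\cdot\infty$ with $Z\in\mathfrak u^\opp$. As $U$ fixes $\hat\infty$,
\[[\infty,x,0,z_t]=\frac{\langle\hat\infty,\exp(Z)\exp(tX)\hat0\rangle}{\langle\hat\infty,\hat0\rangle}.\]
Complete $X$ to an $\mathfrak{sl}_2$-triple with $Y\in\mathfrak g_{-\theta}$. By Theorem \ref{thm:GW}(1), $Z=sY+Z'$, where each root occurring in $Z'$ is negative and involves a simple root other than $\theta$.

Let $\omega$ be the weight of $\hat0$. The weights occurring in $\exp(tX)\hat0$ lie in $\omega+\mathbb Z\theta$, and the pairing with $\hat\infty$ vanishes on all weights except $\omega$. So the terms of the series $\exp(Z)$ that contain a factor $Z'$ contribute nothing, and we may replace $Z$ by $sY$.

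Now $Y\hat0=0$ and $X\hat0\neq0$. Thus $\hat0$ is the lowest weight vector $e_2^k$ of an $\mathfrak{sl}_2$-module $\mathrm{Sym}^k\Rb^2$ with $k\geq1$. In this module,
\[\exp(sY)\exp(tX)\,e_2^k=\big(te_1+(1+st)e_2\big)^k.\]
Taking the coefficient of $e_2^k$ gives \eqref{eq:photon}.

\smallskip
\textbf{Third step: locating the zero.} The function \eqref{eq:photon} vanishes exactly when $z_t$ is not transverse to $x$. For $t\geq0$ we have $x<z_t$, so $s\geq0$. This settles the case $\phi(X)=0$.

Otherwise put $\tau=(\phi(y)-\phi(x))/\phi(X)>0$. Then $\phi(z_{-\tau})=\phi(x)$, so $x^{-1}z_{-\tau}\notin N$, whereas $x^{-1}z_0\in N$. Since $N$ is a connected component of $U^\pitchfork$, transversality fails for some $t\in[-\tau,0)$. Hence $s\geq1/\tau$, and
\[(1+s)^k\geq1+\frac1\tau=\frac{\phi(z)-\phi(x)}{\phi(y)-\phi(x)}.\qedhere\]
\end{proof}

\subsection{A collar lemma}

Fix a basis of $V$ over $\Qbar$. For $h\in G_\Fb$, let $\|h\|^2$ be the sum of the squares of the entries of its matrix in this basis.

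\begin{proposition}\label{prop:collar}
Let $g,h\in G_\Fb$ be weakly $\Theta$-proximal, and suppose that the tuple $(g^-,h^+,hg^+,gh^+,g^+,h^-)$ is positive. Then
\[\big(1-\lambda(g)\big)\,\|h\|^2\geq1.\]
\end{proposition}

\begin{proof}
By transfer we work over $\Rb$. Let $\mu$ be the eigenvalue of $h$ on the line of $V$ associated to $h^+$. By invariance of the pairing, its eigenvalue on the line associated to $h^-$ is $\mu^{-1}$, and $[h^-,h^+,hg^+,g^+]=\mu^2$. So \eqref{eq:cocycle} gives
\[\|h\|^2\geq\mu^2=[h^-,g^-,hg^+,g^+]\;[g^-,h^+,hg^+,gh^+]\;[g^-,h^+,gh^+,g^+].\]
The first two factors are cross-ratios of positive quadruples, so they are at least $1$.

For the third, take a chart with $g^-=\infty$ and $h^+<gh^+<g^+$. By Lemma \ref{lem:chart}, $g$ preserves the order. By Fact \ref{fact:radius} applied to $g^{-1}$, we have $r(g)=\lambda(g)$. Lemma \ref{lem:forms}(2) gives an increasing form $\phi$ with
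\[\phi(g^+)-\phi(gh^+)=\lambda(g)\big(\phi(g^+)-\phi(h^+)\big).\]
By Lemma \ref{lem:key},
\[[g^-,h^+,gh^+,g^+]\geq\frac{\phi(g^+)-\phi(h^+)}{\phi(gh^+)-\phi(h^+)}=\frac1{1-\lambda(g)}.\qedhere\]
\end{proof}

\subsection{Closedness}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $\rho$ lie in the closure of $\Pos_\Theta(\Gamma,G_\Fb)$, and let $\gamma$ be hyperbolic. Choose a hyperbolic $\eta$ with $(\gamma^-,\eta^+,\gamma^+,\eta^-)$ cyclically ordered. After replacing $\eta$ by a large power, the tuple
\[(\gamma^-,\eta^+,\eta\gamma^+,\gamma\eta^+,\gamma^+,\eta^-)\]
is cyclically ordered. By Theorem \ref{A} and Proposition \ref{prop:collar}, every $\Theta$-positive $\rho'$ satisfies
\[\big(1-\lambda(\rho'(\gamma))\big)\,\|\rho'(\eta)\|^2\geq1.\]
This condition is closed, so $\rho$ satisfies it too, and $\rho(\gamma)$ is weakly $\Theta$-proximal. Thus $\xi=\xi_\rho^h$ is defined. By Theorem \ref{A} and the continuity of $g\mapsto g^+$, it sends cyclically ordered tuples into the closure of the set of positive tuples.

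Let $(t_1,\dots,t_k)$ be cyclically ordered in $\Lambda_h$. Choose hyperbolic elements $\gamma_i$ such that
\[(\gamma_k^+,t_1,\gamma_1^-,\gamma_1^+,t_2,\dots,\gamma_{k-1}^-,\gamma_{k-1}^+,t_k,\gamma_k^-)\]
is cyclically ordered. For each $i$, the flags $\xi(\gamma_i^-)$ and $\xi(\gamma_i^+)$ are transverse. By Lemma \ref{lem:limit}, we may assume that the image of this tuple is non-decreasing, and then
\[\xi(t_i)\leq\xi(\gamma_i^-)<\xi(\gamma_i^+)\leq\xi(t_{i+1})\qquad(1\leq i<k).\]
So $\xi(t_1)<\dots<\xi(t_k)$, and $\xi$ is positive.
\end{proof}

\section{\texorpdfstring{$\Theta$}{Theta}-positivity is a finite condition}\label{s:finite}

In this section $\Gamma$ is a lattice. If it has cusps, let $E=\Lambda_p$. If it is cocompact, let $E$ be the orbit of $\gamma_1^+$, where $\gamma_1$ is any hyperbolic element generating the stabilizer of $\gamma_1^+$.

\subsection{Enumerating boundary points}

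\begin{lemma}\label{lem:enum}
There are an enumeration of $E$ and a finite set $\mathcal Q$ of cyclically ordered quadruples in $E$ with the following property. For all but finitely many $t\in E$, there are points $a,b,c$ listed before $t$ such that $a$ and $b$ are the two neighbors of $t$ among the earlier points, and $(a,t,b,c)\in\Gamma\cdot\mathcal Q$.
\end{lemma}

\begin{proof}
\textbf{Non-cocompact case.} Take an ideal triangulation of $\Hb$ with vertex set $\Lambda_p$ that is invariant under a torsion-free subgroup of finite index. Its dual graph is a tree. List the triangles so that each, after the first, is adjacent to an earlier one. Each new triangle adds one vertex $t$, whose neighbors $a,b$ are the ends of the common edge. Let $c$ be the third vertex of the earlier triangle. There are finitely many orbits of edges, hence of such quadruples.

\smallskip
\textbf{Cocompact case.} For $t=\gamma\cdot\gamma_1^+\in E$, let $\sigma_t$ be the image under $\gamma$ of the axis of $\gamma_1$. It is a geodesic ending at $t$. Since $\langle\gamma_1\rangle$ acts cocompactly on its axis, a compact subset of $\Hb$ meets $\sigma_t$ for only finitely many $t$. We can therefore list $E$ so that $\delta(t)=d(o,\sigma_t)$ is non-decreasing, and it tends to infinity.

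We first find $C>0$ such that
\begin{equation}\label{eq:dense}
\text{every open arc of length $\varepsilon\leq\pi$ contains some $s\in E$ with $e^{\delta(s)}<C/\varepsilon$.}
\end{equation}
Consider the pairs $(B,q)$, where $B$ is an open arc and $q$ is a point on the geodesic joining its two ends. They form a copy of the unit tangent bundle of $\Hb$, on which $\Gamma$ acts cocompactly. For $R>0$, the pairs such that $d(q,\sigma_s)<R$ for some $s\in E\cap B$ form an invariant open set. These sets increase with $R$ and cover the bundle, so one value of $R$ works for all pairs.

If $B$ has length $\varepsilon\leq\pi$, the point $q$ nearest to $o$ satisfies
\[\cosh d(o,q)=1/\sin(\varepsilon/2)\leq\pi/\varepsilon.\]
This proves \eqref{eq:dense} with $C=2\pi e^R$.

Now let $t\in E$ with $\delta=\delta(t)$ large, and put $\varepsilon=Ce^{-\delta}$. Among the points listed before $t$, let $a$ precede $t$ on the circle, and let $b,c$ be the next two after $t$. By \eqref{eq:dense}, every arc of length $\varepsilon$ contains an earlier point. So $a,b,c$ are within angle $2\varepsilon$ of $t$.

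For $s\in\{a,t,b,c\}$, let $q_s$ be the point at distance $\delta$ from $o$ on the ray towards $s$. This ray is asymptotic to $\sigma_s$, and $\delta(s)\leq\delta$. Hence
\[\sinh d(q_s,\sigma_s)=e^{-\delta}\sinh\delta(s)\leq\tfrac12,\qquad d(q_s,q_t)\leq2\varepsilon\sinh\delta\leq C.\]
So the four geodesics $\sigma_s$ all meet the ball of radius $C+1$ about $q_t$. By cocompactness, an element of $\Gamma$ moves this ball into a fixed compact set, which meets only finitely many of the geodesics. Thus the quadruples $(a,t,b,c)$ lie in finitely many orbits.
\end{proof}

\begin{proposition}\label{prop:finite}
There is a finite set $E_0\subset E$, independent of $G$ and $\Fb$, with the following property. For every $\rho\colon\Gamma\to G_\Fb$, a $\rho$-equivariant map $\xi\colon E\to\Fc_\Fb$ is positive as soon as it is positive on $E_0$.
\end{proposition}

\begin{proof}
Let $E_0$ be an initial segment of the enumeration containing the exceptional points and all entries of the quadruples in $\mathcal Q$. By equivariance, $\xi$ is positive on each quadruple in $\Gamma\cdot\mathcal Q$. By Lemma \ref{lem:insert} and induction, it is positive on every initial segment.
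\end{proof}

\subsection{Semi-algebraicity and openness}

Let $t_1,\dots,t_m$ represent the orbits in $E$, and let $\gamma_j$ generate the stabilizer of $t_j$. In the cocompact case, $m=1$ and $t_1=\gamma_1^+$. Write the points of $E_0$ in cyclic order as $\eta_1t_{j_1},\dots,\eta_kt_{j_k}$, with $\eta_i\in\Gamma$. An equivariant map on $E$ amounts to a choice of flags $f_j$ fixed by $\rho(\gamma_j)$. By Proposition \ref{prop:finite}, positive equivariant maps on $E$ thus correspond to the solutions $(f_1,\dots,f_m)$ of
\begin{equation}\label{eq:test}
\rho(\gamma_j)f_j=f_j\ \text{ for all $j$},\qquad\big(\rho(\eta_1)f_{j_1},\dots,\rho(\eta_k)f_{j_k}\big)\text{ is positive.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
A representation lies in $\Pos^\fr_\Theta(\Gamma,G_\Fb)$ if and only if it has a positive equivariant map on $E$. This is the definition when there are cusps, and it follows from Theorem \ref{A} otherwise. The solvability of \eqref{eq:test} is a first-order condition on $\rho$ over $\Qbar$. So it defines a semi-algebraic set $X\subset\Hom(\Gamma,G)$ such that $X_\Fb=\Pos_\Theta^\fr(\Gamma,G_\Fb)$ for every $\Fb$.

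By Proposition \ref{prop:real}, $X_\Rb=\Pos_\Theta(\Gamma,G_\Rb)$. Finally,
\[X\subset\Pos_\Theta(\Gamma,G)\subset X_\Rb\cap\Hom(\Gamma,G)=X.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
The set $X_\Rb$ is closed by Theorem \ref{C}(1). By transfer, $X_\Fb=\Pos_\Theta^\fr(\Gamma,G_\Fb)$ is closed in $\Hom(\Gamma,G_\Fb)$.

For openness, let $\rho\in X_\Fb\cap\Hom_{\rho_0}(\Gamma,G_\Fb)$. The second condition in \eqref{eq:test} is open. So it suffices to find a solution $(f_j)$ such that, for $\rho'\in\Hom_{\rho_0}(\Gamma,G_\Fb)$ close to $\rho$, each $\rho'(\gamma_j)$ fixes a flag close to $f_j$.

In the cocompact case, $f_1=\rho(\gamma_1)^+$ is a solution by Theorem \ref{A}. For $\rho'$ close to $\rho$, the flag $\rho'(\gamma_1)^+$ is defined and close to $f_1$.

When there are cusps, take any solution. Over $\Rb$, the conjugacy class of an element $g$ is a semi-algebraic orbit, hence locally closed. The map $h\mapsto hgh^{-1}$ is therefore open onto this class. By transfer, the same holds for every $g\in G_\Fb$. Thus $\rho'(\gamma_j)=h_j\rho(\gamma_j)h_j^{-1}$ with $h_j$ close to the identity, and $\rho'(\gamma_j)$ fixes $h_jf_j$.
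\end{proof}

\subsection{The real spectrum compactification}

\begin{proof}[Proof of Corollary \ref{E}]
To a semi-algebraic set $X\subset\Hom(\Gamma,G)$ corresponds the subset $\widetilde X$ of $\RSp\Hom(\Gamma,G)$ formed by the classes of the points of the extensions $X_\Fb$. If $X$ is closed, $\widetilde X$ is its closure, and if $X$ is open, $\widetilde X$ is open \cite[Section 7.2]{BCR}. Apply this to $X=\Pos_\Theta(\Gamma,G)$, using Theorems \ref{C} and \ref{D}.
\end{proof}

\end{document}
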